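\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mE}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Lone}{\textup{\textbf{(L1)}}}
\newcommand{\Lc}{\textup{\textbf{(Lc)}}}
\newcommand{\Ls}{\textup{\textbf{(Ls)}}}
\newcommand{\Lu}{\textup{\textbf{(Lu)}}}
\newcommand{\HH}{\textup{\textbf{(H)}}}
\newcommand{\UU}{\textup{\textbf{(U)}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
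\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The sharp range of Schauder theory for nonlocal HJ equations]{The sharp range of the Schauder theory for nonlocal viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how rough the initial data and how strong the nonlinearity can be in the Schauder theory for viscous Hamilton--Jacobi equations with a L\'evy diffusion of order $\alpha\in(1,2]$. If the $\beta$-H\"older seminorm of $H(t,\cdot,p)$ grows like $|p|^q$, the critical H\"older exponent of the data is $\delta_*=(q-\alpha-\beta)/(q-1)$. We construct unique $C^{\alpha+\beta}$ solutions for data in $C^\delta$, $\delta>\delta_*$, and in the little H\"older space of order $\delta_*$. They are global in time when $q\le\alpha+\beta$, without convexity or coercivity. Jakobsen, Lien and Rutkowski required $\delta>(r-\alpha)/(r-1)$, where $r\ge q$ is the full growth rate of $H$. Both of our thresholds are optimal for every operator of exact order $\alpha$, however singular or nonsymmetric its L\'evy measure. We also find the blow-up rate of the Schauder norm as $t\to0$, which in the new range is not given by parabolic scaling. Finally, we show that the heat kernel gradient bound alone does not suffice: for an anisotropic operator that satisfies it, smooth solutions can break down with $q<\alpha+\beta$.
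\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns existence and Schauder regularity for the problem
\begin{equation}\tag{vHJ}\label{vHJ}
\left\{\begin{aligned}
\partial_tu-\mL u-H(t,x,Du)&=0&&\text{in }(0,T]\times\R^d,\\
u(0,\cdot)&=u_0&&\text{in }\R^d.
\end{aligned}\right.
\end{equation}
The diffusion is a L\'evy operator of order $\alpha\in(1,2]$,
\[
\mL\varphi(x)=\tr(AD^2\varphi(x))+\int_{\R^d}\big[\varphi(x+z)-\varphi(x)-\mathbf 1_{|z|<1}D\varphi(x)\cdot z\big]\,d\mu(z),
\]
with a symmetric matrix $A\ge0$ and a L\'evy measure $\mu$. The Hamiltonian grows at most like $|p|^r$, and its $\beta$-H\"older seminorm in $x$ grows at most like $|p|^q$, where $1<q\le r$. A model case is
\[
H(t,x,p)=a(t)|p|^r+b(t,x)|p|^q+f(t,x),
\]
with bounded coefficients of arbitrary sign that are $\beta$-H\"older in $x$. Two exponents will play a role:
\begin{equation}\label{exponents}
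\delta_0:=\frac{r-\alpha}{r-1}\qquad\text{and}\qquad\delta_*:=\frac{q-\alpha-\beta}{q-1}<\delta_0 .
\end{equation}
Jakobsen, Lien and Rutkowski \cite[Theorems 3.8 and 4.6]{JLR} proved that \eqref{vHJ} has a short-time $C^{\alpha+\beta}$ solution if $u_0\in C^\delta_b$ with $\delta>\delta_0$. Their only assumption on $\mL$ is the heat kernel gradient bound \Lone{} below. Their long-time result \cite[Theorem 5.5]{JLR} requires $H$ to be Lipschitz in $x$, and either coercive or with a Lipschitz constant of linear growth in $p$.

\medskip
\noindent\textbf{Main results.} We show that the true threshold is $\delta_*$, and that its sign decides whether solutions are global.

\medskip
\noindent\textit{Existence and Schauder estimates (Theorem \ref{main}).} There is a unique $C^{\alpha+\beta}$ solution for all bounded, uniformly continuous data whose modulus of continuity is $o(s^{\delta_*})$. It exists on all of $[0,T]$ if $q\le\alpha+\beta$. For $H=|p|^r+f(t,x)$, for example, this gives global solutions for every $r$ and all bounded, uniformly continuous data. For $u_0\in C_b^\delta$, the $C^{\alpha+\beta}$ norm blows up at most like $t^{-\Theta}$, where
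\begin{equation}\label{Theta}
\Theta:=\frac{1-\delta}{\alpha}+\frac{\alpha+\beta-1}{\alpha}\,\max\Big\{1,\frac{1-\delta}{1-\delta_0}\Big\}.
\end{equation}
If $\delta<\delta_0$ and $\mL$ fails the stable lower bound \Ls{} below, we lose an arbitrarily small power of $t$ in this rate.

Besides \Lone{} we assume a condition \Lc, which says that the small jumps do not concentrate near a hyperplane on which $A$ gives no transversal diffusion. It follows from \Lone{} when $\alpha=2$, and more generally when the order of $\mL$ is exactly $\alpha$. It also holds for the concrete operators in \cite[Example 2.2]{JLR} and for their sums with arbitrary L\'evy operators.

\medskip
\noindent\textit{Optimality (Theorems \ref{sharp} and \ref{rates}).} Let $q>\alpha+\beta$. For every operator of exact order $\alpha$ and one fixed Hamiltonian $b(x)|p|^q$, we find $u_0\in C_b^{\delta_*}$ with no solution on any time interval, and smooth $u_0$ with no global solution. Thus, for each such operator, local existence for all Hamiltonians and all data in $C^\delta_b$ holds if and only if $\delta>\delta_*$, and $q\le\alpha+\beta$ is the exact range of global existence. The exponent $\Theta$ cannot be lowered either.

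\medskip
\noindent\textit{The heat kernel bound alone is not enough (Theorem \ref{counter}).} One would like to dispense with \Lc{} for operators of mixed order too. This is impossible. For every $\alpha\in(1,2)$ and $\beta\in(0,1]$ we construct an operator on $\R^2$ satisfying \Lone{}, and a Hamiltonian with $q=r<\alpha+\beta$, for which a smooth solution breaks down in finite time.

\medskip
\noindent\textbf{Background.} Smooth solutions of nonlocal viscous HJ equations were obtained from the Duhamel formula by Imbert \cite{I}, by Ersland and Jakobsen \cite{EJ}, and in \cite{JLR}. This approach treats all of $H$ as a perturbation of the linear equation, and $\delta_0$ is the exponent at which such a perturbation is critical for scaling. For the local model $\partial_tu=\Delta u+|Du|^r$, it is known that bounded continuous data suffice \cite{GGK}.

To go below $\delta_0$ we double the variables, as in the method of Ishii and Lions \cite{IL}, so that only the oscillation of $H$ in $x$ enters. Porretta and Priola \cite{PP} used this method to prove Lipschitz regularizing effects for second order parabolic equations. Its nonlocal version is due to Barles, Chasseigne and Imbert \cite{BCI} and to Barles, Chasseigne, Ciomaga and Imbert \cite{BCCI}. In particular, the condition $q\le\alpha+\beta$ already appears in \cite{BCCI}, as a sufficient condition for Lipschitz bounds on bounded viscosity solutions. These arguments use radial test functions and need jumps in a narrow cone around every direction. Operators acting on separate groups of variables are also treated in \cite{BCCI}, provided the $x$-dependent gradient terms split in the same way. For coercive Hamiltonians there are Lipschitz bounds with arbitrary superlinear growth; see Barles, Ley and Topp \cite{BLT} and the recent work of Ciomaga, L\^e, Ley and Topp \cite{CLLT} on stationary equations.

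Under \Lc{} there may be no jumps close to a given direction, and the available directions may change from scale to scale. Our main tool is a test function built from a different $\ell^1$ norm at each scale. We use it to propagate moduli of continuity, in the spirit of Kiselev, Nazarov and Volberg \cite{KNV}, from whom we also take the idea of a logarithmic modulus in the borderline case. Interior gradient blow-up is a known phenomenon for local equations, see for instance \cite{AF}. Our blow-up proof works in doubled variables and needs no symmetry of $\mL$.

Section \ref{sec:main} states the main theorem and reduces it to a H\"older estimate, which is proved in Section \ref{sec:holder}. Sections \ref{sec:sharp} and \ref{sec:counter} contain the negative results, and Section \ref{sec:remarks} some closing remarks. Appendix \ref{app} recalls the results we use from \cite{JLR} and proves a few routine lemmas.

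\medskip
\noindent\textbf{Notation.} We write $[\varphi]_0=\|\varphi\|_\infty$. For $\theta\in(0,1]$, $[\varphi]_\theta$ is the H\"older or Lipschitz seminorm, and $[\varphi]_{k+\theta}=[D^k\varphi]_\theta$. For $\theta\in[0,1]$ we put $\|\varphi\|_{(\theta)}=\|\varphi\|_\infty+[\varphi]_\theta$. The modulus of continuity of $\varphi$ is $\osc(\varphi;s)=\sup_{|x-y|\le s}|\varphi(x)-\varphi(y)|$. The semigroup generated by $\mL$ is $P_t$ and its kernel is $p_t$. The time $T<\infty$ is arbitrary. Positive constants $c,C$ may depend on $\mL$, $T$, the exponents, and the constant $M$ in \HH{}. We write $a\approx b$ if $ca\le b\le Ca$.

\section{Existence and Schauder regularity down to the critical exponent}\label{sec:main}

Let $\alpha\in(1,2]$. Our two basic assumptions on $\mL$ are the following.
\begin{itemize}
\item[\Lone] $p_t\in C_b^\infty(\R^d)$ and $\|Dp_t\|_{L^1}\le c_0t^{-1/\alpha}$ for $t\in(0,T]$.
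\smallskip
\item[\Lc] There is $\kappa\in(0,1)$ such that for all $\rho\in(0,1]$ and all unit vectors $\xi\in\ker A$,
\[
\int_{\{|z|\le\rho,\ |z\cdot\xi|\ge\kappa|z|\}}|z|^2\,d\mu(z)\ge\kappa\rho^{2-\alpha}.
\]
\end{itemize}
Since $\kappa$ may be small, the cone in \Lc{} can be almost the whole space. We will also refer to a stable lower bound and to an upper bound on the order.
\begin{itemize}
\item[\Ls] There is a finite measure $\nu$ on the unit sphere, possibly zero, such that $\supp\nu\cup\ran A$ spans $\R^d$ and $\mu(E)\ge\int\!\int_0^1\mathbf 1_E(se)s^{-1-\alpha}\,ds\,d\nu(e)$ for all Borel sets $E$.
\smallskip
\item[\Lu] $\tr A+\int_{|z|\le\rho}|z|^2\,d\mu(z)\le C\rho^{2-\alpha}$ for $\rho\in(0,1]$.
\end{itemize}
We say that $\mL$ has \emph{exact order} $\alpha$ if \Lone{} and \Lu{} hold. The next lemma is proved in the appendix.

\begin{lem}\label{conditions}
\textup{(i)} \Ls{} implies \Lc. \textup{(ii)} \Lone{} and \Lu{} together imply \Lc. \textup{(iii)} If $\alpha=2$, then \Lone{} implies \Ls.
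\end{lem}

\begin{example}
(a) Condition \Ls{} holds if $A$ is invertible or $d\mu\ge c|z|^{-d-\alpha}dz$ on the unit ball. It holds for all nondegenerate stable operators, including the one-sided ones, for CGMY operators, and for $-\sum_i(-\partial_{x_i}^2)^{\alpha_i/2}$ with $\alpha=\min_i\alpha_i$.

(b) Both \Lc{} and \Ls{} are preserved when any L\'evy operator is added to $\mL$.

(c) Assumption (L2$'$) of \cite{JLR}, used there for the space-time Schauder estimates, implies \Lu.

(d) Let $\alpha<2$, $A=0$, and $\mu=\sum_{k\ge1}2^{k\alpha}\sum_{i=1}^d\delta_{2^{-k}e_{k,i}}$, where $(e_{k,i})_i$ is any orthonormal basis, depending on $k$. Then \Lc{} holds and \Ls{} fails. The bound \Lone{} holds by \cite{SSW}.
\end{example}

We next list the assumptions on the data. Recall $\delta_*$ from \eqref{exponents}.
\begin{itemize}
\item[\HH] $H$ is continuous on $[0,T]\times\R^d\times\R^d$. There are $\beta\in(0,1]$, $1<q\le r$ and $M>0$ such that $|H(t,x,0)|\le M$ and
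\begin{align*}
|H(t,x,p)-H(t,x,p')|&\le M(1+|p|+|p'|)^{r-1}|p-p'|,\\
|H(t,x,p)-H(t,y,p)|&\le M(1+|p|)^q|x-y|^\beta\qquad\text{for }|x-y|\le1 .
\end{align*}
\item[\UU] $u_0\in C_b^\delta(\R^d)$ is uniformly continuous, where $\max\{\delta_*,0\}\le\delta<1$. If $\delta=\delta_*$, then also $\osc(u_0;s)=o(s^{\delta_*})$ as $s\to0$.
\end{itemize}
For $q=r$, condition \HH{} amounts to (H$_p'$) and (H$_x'$) of \cite{JLR}. When $\delta<\delta_0$, the natural bound on $H(t,x,Du)$ need not be integrable at $t=0$, so we start the Duhamel formula at positive times.

\begin{definition}
A \emph{mild solution} of \eqref{vHJ} on $[0,T']$ is a function $u\in C([0,T'];C_b(\R^d))\cap C((0,T'];C^1_b(\R^d))$ with $u(0)=u_0$ and
\begin{equation}\label{duhamel}
u(t)=P_{t-t_0}u(t_0)+\int_{t_0}^tP_{t-s}\big[H(s,\cdot,Du(s))\big]\,ds,\qquad0<t_0<t\le T'.
\end{equation}
\end{definition}

Letting $t_0\to0$ gives the usual formula with an improper integral. For uniformly continuous data, the solutions constructed in \cite{JLR} are mild solutions in this sense.

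\begin{thm}[Existence and Schauder regularity]\label{main}
Assume \Lone, \Lc, \HH{} and \UU.

\smallskip\noindent\textup{(i)} There is $T_0\in(0,T]$ such that \eqref{vHJ} has a unique mild solution $u$ on $[0,T_0]$. If $q\le\alpha+\beta$, then $T_0=T$.

\smallskip\noindent\textup{(ii)} For every $\varepsilon>0$ there is $C$ such that for $t\in(0,T_0]$,
\[
\|Du(t)\|_\infty\le Ct^{-\frac{1-\delta}\alpha-\varepsilon}
\qquad\text{and, if }\alpha+\beta\notin\N,\qquad[u(t)]_{\alpha+\beta}\le Ct^{-\Theta-\varepsilon},
\]
where $\Theta$ is given by \eqref{Theta}.

\smallskip\noindent\textup{(iii)} If \Ls{} holds or $\delta\ge\delta_0$, then \textup{(ii)} holds with $\varepsilon=0$.

\smallskip\noindent If $\delta>\delta_*$, then $T_0$ and $C$ depend on $u_0$ and $H$ only through $M$ and an upper bound for $\|u_0\|_{(\delta)}$.
\end{thm}

\begin{rem}\label{classical}
(a) For $\delta\ge\delta_0$ we have $\Theta=(\alpha+\beta-\delta)/\alpha$, which is the rate in \cite[Theorem 4.6]{JLR}.

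(b) The results of \cite[Section 5]{JLR} apply to $u$ from any positive time on. In particular, if $\alpha+\beta\notin\N$, then $u$ is a classical solution when $\alpha+\beta>2$ or \Lu{} holds \cite[Theorem 5.3]{JLR}.
\end{rem}

The proof has three ingredients. The first, and the main one, is a H\"older estimate whose exponents do not involve $r$.

\begin{prop}\label{holder}
Assume \Lone, \Lc{} and \HH. Let $\max\{\delta_*,0\}\le\delta<1$ and $B>0$, and let $\Omega$ be nondecreasing with $\Omega(s)=o(s^{\delta_*})$ as $s\to0$. Let $\max\{\delta,\frac12\}<\gamma<1$; if \Ls{} holds, $\gamma=1$ is also allowed. There are $C$ and $T_0\in(0,T]$, with $T_0=T$ if $\delta_*\le0$, such that every mild solution on $[0,T']$, $T'\le T_0$, with
\begin{equation}\label{class}
\|u_0\|_{(\delta)}\le B\qquad\text{and}\qquad\osc(u_0;\cdot)\le\Omega
\end{equation}
satisfies $[u(t)]_\gamma\le Ct^{-(\gamma-\delta)/\alpha}$ for $t\in(0,T']$.
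\end{prop}

The other two raise the regularity by using \eqref{duhamel} on suitably short time intervals.

\begin{lem}\label{lipschitz}
Assume \Lone{} and \HH, and let $\max\{\delta_0,0\}<\gamma<1$ and $a\ge1$. If a mild solution satisfies $[u(s)]_\gamma\le a$ for $s\in[t/2,t]$, then
\[
\|Du(t)\|_\infty\le C\Big(at^{-\frac{1-\gamma}\alpha}+a^{\frac{1-\delta_0}{\gamma-\delta_0}}\Big).
\]
\end{lem}

\begin{lem}\label{schauder}
Assume \Lone{} and \HH. Let $G\ge1$, and let a mild solution satisfy $\|Du(s)\|_\infty\le G$ for $s\in[t/2,t]$. Put $\ell=\min\{t^{1/\alpha},G^{-1/(1-\delta_0)}\}$. Then
\[
[u(t)]_{1+\beta}\le CG\ell^{-\beta}\qquad\text{and, if }\alpha+\beta\notin\N,\qquad[u(t)]_{\alpha+\beta}\le CG\ell^{1-\alpha-\beta}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from Lemma \ref{comparison}. Take $B\ge\|u_0\|_{(\delta)}$. Put $\Omega(s)=Bs^\delta$ if $\delta>\delta_*$, and $\Omega=\osc(u_0;\cdot)$ if $\delta=\delta_*$. Fix $\gamma$ with $\max\{\delta,\delta_0,\frac12\}<\gamma<1$, and let $T_0$ be given by Proposition \ref{holder}. By that proposition and Lemma \ref{lipschitz}, every mild solution on $[0,T']$, $T'\le T_0$, with data as in \eqref{class} satisfies
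\begin{equation}\label{apriori}
\|Du(t)\|_\infty\le Ct^{-\vartheta/\alpha},\qquad\vartheta=\max\Big\{1-\delta,\ \frac{(\gamma-\delta)(1-\delta_0)}{\gamma-\delta_0}\Big\}.
\end{equation}

Let $u_0^n\to u_0$ be mollifications of $u_0$. They satisfy \eqref{class}. The corresponding solutions $u^n$ exist for a short time by Lemma \ref{known}(iii). By \eqref{apriori} and \eqref{supbound}, we can restart them with a fixed time step until we reach $T_0$. Lemma \ref{comparison} shows that $(u^n)$ is a Cauchy sequence in $C([0,T_0];C_b)$. By Lemma \ref{schauder} and interpolation, it converges in $C([t,T_0];C^1_b)$ for each $t>0$. The limit is a mild solution, which proves (i).

If $\delta\ge\delta_0$, then $\vartheta=1-\delta$. In general, $\vartheta\to1-\delta$ as $\gamma\to1$. A new choice of $\gamma$ may give \eqref{apriori} only on a shorter interval, but on the rest of $(0,T_0]$ the gradient is already bounded. Under \Ls{} we use Proposition \ref{holder} with $\gamma=1$ in the same way. This proves the gradient bounds in (ii) and (iii), and the $C^{\alpha+\beta}$ bounds follow from Lemma \ref{schauder}.
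\end{proof}

\begin{proof}[Proof of Lemma \ref{lipschitz}]
We select a good time as in the doubling lemma of \cite{PQS}. Let $G(s)=\|Du(s)\|_\infty$ and $\tau(g)=(Ka/g)^{\alpha/(1-\gamma)}$. By Lemma \ref{known}(i), we can fix $K$ so that $\|DP_{\tau(g)}\varphi\|_\infty\le g/2$ whenever $[\varphi]_\gamma\le a$ and $\tau(g)\le T$. We may assume that $G(t)\ge1$ and $\sum_{k\ge0}\tau(2^kG(t))\le t/2$, since otherwise the estimate already holds.

Put $s_0=t$. If $G>2G(s_k)$ at some point of $[s_k-\tau(G(s_k)),s_k]$, call that point $s_{k+1}$. All these intervals lie in $[t/2,t]$, where $G$ is bounded, so the process stops. We obtain $s$ such that $g:=G(s)\ge G(t)$ and $G\le2g$ on $[s-\tau(g),s]$. On this interval \eqref{duhamel} gives
\[
g\le\tfrac12g+Cg^r\tau(g)^{1-1/\alpha}.
\]
Since $r-1=(\alpha-1)/(1-\delta_0)$, it follows that $1\le Cg^{1/(1-\delta_0)}(a/g)^{1/(1-\gamma)}$. Hence $g\le Ca^{(1-\delta_0)/(\gamma-\delta_0)}$.
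\end{proof}

\begin{proof}[Proof of Lemma \ref{schauder}]
Note that $\ell\le1$ and $G^{r-1}\le\ell^{1-\alpha}$. Let $\tau=c_1\ell^\alpha$ with $c_1\le\frac14$, let $t_0=t-2\tau$, and put $f=H(\cdot,\cdot,Du)$. For fixed $h\ne0$, the function
\[
w(s)=|h|^{-\beta}\|Du(t_0+s,\cdot+h)-Du(t_0+s)\|_\infty,\qquad0<s\le2\tau,
\]
is bounded. By \HH, the corresponding quotient for $f$ is at most $CG^{r-1}(G+w(s))$. Thus \eqref{duhamel} and Lemma \ref{known}(i) give
\[
w(s)\le CGs^{-\beta/\alpha}+CG^{r-1}\int_0^s(s-s')^{-1/\alpha}\big(G+w(s')\big)\,ds'.
\]
So $Y=\sup_ss^{\beta/\alpha}w(s)$ satisfies $Y\le CG+Cc_1^{1-1/\alpha}(G+Y)$. For small $c_1$ we get $Y\le CG$, uniformly in $h$. This proves the first estimate, and it shows that
\[
\|f(s)\|_{(\beta)}\le CG^r\ell^{-\beta}\le CG\ell^{1-\alpha-\beta},\qquad s\in[t-\tau,t].
\]
The second estimate follows from \eqref{duhamel} on $[t-\tau,t]$ and Lemma \ref{known}(i),(ii).
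\end{proof}

\section{H\"older regularizing effect for the viscous HJ equation}\label{sec:holder}

In this section we prove Proposition \ref{holder}, assuming \Lone{} and \HH{} throughout. We compare $u(t,x)-u(t,y)$ with functions $\Phi(x-y)$ of the following kind.

\begin{definition}
Let $\ell\in(0,\frac12]$, and let $\Phi\ge0$ be continuous on $\{|h|\le2\ell\}$. A \emph{contact} for $\Phi$ consists of $v,w\in C_b^2(\R^d)$ and points $x,y$ with $0<|x-y|<\ell$, such that $v(x')-w(y')-\Phi(x'-y')$ attains its maximum over $\{|x'-y'|\le2\ell\}$ at $(x,y)$. We call $\Phi$ an \emph{$\ell$-barrier with rate $\lambda\ge0$} if every contact satisfies
\[
\mL v(x)-\mL w(y)+M(1+|Dv(x)|)^q|x-y|^\beta\le-\lambda .
\]
\end{definition}

\begin{lem}\label{doubling}
Let $\Phi$ be an $\ell$-barrier with rate $\lambda$. Let $u$ be a mild solution on $[0,T']$ such that
\begin{equation}\label{lateral}
u(t,x)-u(t,y)\le\Phi(x-y)\qquad\text{for }\ell\le|x-y|\le2\ell,\ t\in[0,T'].
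\end{equation}
Then $m(t):=\sup_{|x-y|\le2\ell}\big(u(t,x)-u(t,y)-\Phi(x-y)\big)$ satisfies $m(t)\le(m(0)-\lambda t)_+$.
\end{lem}

We say that a nonnegative $\omega\in C([0,\infty))\cap C^2((0,\infty))$ is \emph{$\gamma$-admissible} if $\omega'>0$, $s\omega'(s)$ is nondecreasing, and $s^{1-\gamma}\omega'(s)$ is nonincreasing.

\begin{lem}\label{barrier}
Assume \Lc{} and let $\gamma\in(0,1)$. There are $c,C,\epsilon_0>0$ and a continuous function $N$ on $\{|h|\le1\}$, with $|h|\le N(h)\le C|h|$, that have the following property. If $\omega$ is $\gamma$-admissible, $\ell\le\frac12$, and
\begin{equation}\label{small}
1\le\omega'(s)\le\epsilon_0s^{\delta_*-1}\qquad\text{for }0<s\le\ell,
\end{equation}
then $\omega\circ N$ is an $\ell$-barrier with rate $c\,\omega'(\ell)\ell^{1-\alpha}$.
\end{lem}

\begin{lem}\label{barrierlip}
Assume \Ls. There are $c,C,\epsilon_0>0$ such that, whenever $\ell\le\frac12$ and $\ell\le a\le\epsilon_0\ell^{\delta_*}$, there is an $\ell$-barrier $\Phi$ with rate $ca\ell^{-\alpha}$ and $a|h|/\ell\le\Phi(h)\le Ca|h|/\ell$.
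\end{lem}

\begin{proof}[Proof of Proposition \ref{holder}]
Constants may depend on $B$ and $\Omega$. By \eqref{supbound}, $|u|\le B':=B+MT$.

\smallskip\noindent\textbf{Step 1: Smallness at the critical exponent.} We claim that for every $\epsilon>0$ there are $\ell_0,T_0>0$, with $T_0=T$ if $\delta_*\le0$, such that
\begin{equation}\label{step1}
\osc(u(t);s)\le\epsilon s^{\delta_*}\qquad\text{for }s\le\ell_0,\ t\le T'\le T_0 .
\end{equation}
It suffices to prove this for small $\epsilon$ and with $C\epsilon$ on the right. If $\delta_*<0$, it follows from $|u|\le B'$.

Let $\delta_*=0$. Put $\ell=\epsilon/4$ and choose $\ell_1\le\ell$ with $\Omega(\ell_1)\le\epsilon$. Define
\[
\omega(s)=\epsilon+\epsilon\log\big(1+\sqrt{s/\ell_0}\big),
\]
where $\ell_0\le\ell_1$ is so small that $\omega(\ell_1)\ge2B'$. Since $s\omega'(s)=\frac\epsilon2\sqrt s/(\sqrt s+\sqrt{\ell_0})$, the function $\omega$ is $\frac12$-admissible and satisfies \eqref{small}. For $\Phi=\omega\circ N$ we have \eqref{lateral} and $m(0)\le0$. Lemmas \ref{doubling} and \ref{barrier} give $\osc(u(t);\ell_0)\le\omega(C\ell_0)\le C\epsilon$.

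Let $\delta_*>0$. Take $\omega(s)=\epsilon s^{\delta_*}$, and choose $\ell$ so small that \eqref{small} holds and $\Omega\le\omega/2$ on $(0,2\ell]$. Apply Lemma \ref{comparison} with $v$ the mollification of $u_0$ at scale $s$. This gives $\|u(t)-u_0\|_\infty\le2\Omega(s)+C_st$. Hence there is $T_0$ such that $\|u(t)-u_0\|_\infty\le\omega(\ell)/4$ for $t\le T'\le T_0$. Again \eqref{lateral} holds for $\Phi=\omega\circ N$, and $m(0)\le0$. So $\osc(u(t);s)\le C\epsilon s^{\delta_*}$ for $s\le\ell$, and the claim is proved.

From now on we fix $\epsilon$ so that $2\epsilon\le\epsilon_0$ in the applications of Lemmas \ref{barrier} and \ref{barrierlip} below.

\smallskip\noindent\textbf{Step 2: Propagation of the $C^\delta$ bound.} We claim that
\begin{equation}\label{step2}
\osc(u(t);s)\le C_1s^\delta\qquad\text{for all }s>0 .
\end{equation}
This is already known if $\delta=0$ or $\delta=\delta_*$. Otherwise, take $\omega(s)=2\epsilon\ell^{\delta_*}(s/\ell)^\delta$, with $\ell\le\ell_0/2$ so small that \eqref{small} holds and $2\epsilon\ell^{\delta_*-\delta}\ge B$. For $\Phi=\omega\circ N$ we have $m(0)\le0$, and \eqref{lateral} follows from \eqref{step1}. Lemma \ref{doubling} gives \eqref{step2} for $s\le\ell$. For $s>\ell$ we use $|u|\le B'$.

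\smallskip\noindent\textbf{Step 3: Gain of regularity.} There is $\ell_2>0$ such that for all $\ell\le\ell_2$, the number $a=2\min\{C_1\ell^\delta,\epsilon\ell^{\delta_*}\}$ satisfies
\[
2\ell\le a\le\epsilon_0\ell^{\delta_*}\qquad\text{and}\qquad\osc(u(t);2\ell)\le a\quad\text{for all }t\le T'.
\]
Use Lemma \ref{barrier} with $\omega(s)=a(s/\ell)^\gamma$ if $\gamma<1$, and Lemma \ref{barrierlip} if $\gamma=1$. We obtain an $\ell$-barrier with rate $ca\ell^{-\alpha}$ and $a(|h|/\ell)^\gamma\le\Phi(h)\le Ca(|h|/\ell)^\gamma$. It satisfies \eqref{lateral}, and $m(0)\le a$. Given $t$, choose $\ell=\min\{\ell_2,(ct)^{1/\alpha}\}\approx t^{1/\alpha}$. Then $m(t)\le0$, so $\osc(u(t);s)\le C\ell^{\delta-\gamma}s^\gamma$ for $s\le\ell$. For $s>\ell$ the same bound follows from \eqref{step2}.
\end{proof}

Before proving the three lemmas, we record what happens at a contact. Let $h=x-y$ and
\[
J(z)=v(x+z)-v(x)-w(y+z)+w(y).
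\]
Moving both points by $z$ shows that $J\le0=J(0)$ on $\R^d$. Hence $Dv(x)=Dw(y)$, $D^2J(0)\le0$, and
\begin{equation}\label{LJ}
\mL v(x)-\mL w(y)=\tr(AD^2J(0))+\int_{\R^d}J\,d\mu .
\end{equation}
Moving one point at a time shows that $|Dv(x)|$ is at most the Lipschitz constant of $\Phi$ near $h$, and that
\begin{equation}\label{Jbound}
J(z)\le\Phi(h+z)+\Phi(h-z)-2\Phi(h)\qquad\text{for }|z|\le\ell .
\end{equation}
Every part of \eqref{LJ} is nonpositive, so for an upper bound we may keep only those directions and jumps that suit us.

\begin{proof}[Proof of Lemma \ref{doubling}]
By continuity, it suffices to show that $m(t_1)\le b:=(m(t_0)-\lambda(t_1-t_0))_+$ for $0<t_0<t_1$. Suppose not. With $u_j$ and $\chi_R$ as in the appendix, and $K>2\|u\|_\infty$, consider
\[
Z=u_j(t,x)-K\chi_R(x)-u_j(t,y)-\Phi(x-y)-b-\lambda(t_1-t)-\eta(t-t_0)
\]
for $t\in[t_0,t_1]$ and $|x-y|\le2\ell$. For a small fixed $\eta>0$ and all large $j,R$, this function attains a maximum larger than $\eta$. If $t=t_0$, or $x=y$, or $|x-y|\ge\ell$, then $Z\le2\|u_j-u\|_\infty<\eta$. So the maximum point has $t>t_0$, and it is a contact with $v=u_j(t)-K\chi_R$ and $w=u_j(t)$. The vector $p=Dv(x)=Dw(y)$ is bounded uniformly in $j$ and $R$. Since $\partial_tZ\ge0$ at the maximum, Lemma \ref{approx} and \HH{} give
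\[
\eta-\lambda\le\mL v(x)-\mL w(y)+H(t,x,p)-H(t,y,p)+o(1)\le-\lambda+o(1)
\]
as $j,R\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barrier}]
\textbf{Step 1: A basis for each scale.} Write $A=\sum_ka_kv_k\otimes v_k$ with $a_k>0$ and orthonormal $v_k$. Define measures on the unit sphere by
\[
\Sigma_\rho(E)=\sum_ka_k\mathbf 1_E(v_k)+\int_{0<|z|\le\rho}\mathbf 1_E(z/|z|)\,|z|^2\,d\mu(z).
\]
After decreasing $\kappa$, we have $\Sigma_\rho(\{e:|e\cdot\xi|\ge\kappa\})\ge\kappa\rho^{2-\alpha}$ for all $\rho\le1$ and \emph{all} unit vectors $\xi$. Indeed, for $\xi$ close to $\ker A$ this follows from \Lc, and for the other $\xi$ the quantity $\max_k|v_k\cdot\xi|$ is bounded below.

Given $\rho,\eta\in(0,1]$, we choose unit vectors $e_1,\dots,e_d$ one by one. Take a unit vector $\xi$ orthogonal to $e_1,\dots,e_{i-1}$. Cover $\{e:|e\cdot\xi|\ge\kappa\}$ by at most $(3/\eta)^d$ balls of radius $\eta$ with centres in this set, and let $e_i$ be the centre of a ball of largest measure. Then
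\begin{equation}\label{caps}
\Sigma_\rho(\{e:|e-e_i|\le\eta\})\ge\kappa(\eta/3)^d\rho^{2-\alpha},\qquad i=1,\dots,d,
\end{equation}
and $|\det(e_1,\dots,e_d)|\ge\kappa^d$. By Cramer's rule, the coordinates of $h=\sum_ih_ie_i$ satisfy $|h_i|\le K|h|$ with $K=\kappa^{-d}$. Also $|h|\le\sum_i|h_i|$. We call $(e_i)$ the $(\rho,\eta)$-basis. It is essential that $K$ depends on neither $\rho$ nor $\eta$.

\smallskip\noindent\textbf{Step 2: The function $N$.} Fix $\theta\in(\gamma,1)$. The numbers $\epsilon,\eta\in(0,1)$ are chosen in Step 3. For $\rho\in\{1,\frac12,\frac14,\dots\}$, use coordinates in the $(\epsilon\rho,\eta)$-basis to define
\[
n_\rho(h)=\rho+\sum_{i=1}^d\sqrt{h_i^2+\eta^2\rho^2},\qquad\text{and let}\qquad N(h)=\inf_\rho\big(\rho^{\theta-1}n_\rho(h)\big)^{1/\theta}.
\]
We have $\rho+|h|\le n_\rho(h)\le C(\rho+|h|)$. Since $\rho+|h|\ge\rho^{1-\theta}|h|^\theta$, we get $N(h)\ge|h|$. For $0<|h|\le1$, taking $\rho\in[|h|,2|h|)$ gives $N(h)\le C|h|$. Consequently, only those $\rho$ with $\rho^\theta+\rho^{\theta-1}|h|\le C|h|^\theta$ matter in the infimum, and these satisfy
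\begin{equation}\label{minimizer}
C_2^{-1}|h|\le\rho\le C_2|h| .
\end{equation}
The constants are independent of $\epsilon$ and $\eta$. Thus, away from the origin, $N$ is locally a minimum of finitely many smooth functions. As $N(0)=0$, it is continuous.

\smallskip\noindent\textbf{Step 3: The estimate at a contact.} Consider a contact for $\omega\circ N$, and let $\rho$ attain the infimum at $h=x-y$. Put $g(n)=\omega((\rho^{\theta-1}n)^{1/\theta})$. The smooth function $\Phi=g\circ n_\rho$ lies above $\omega\circ N$ and agrees with it at $h$, so we also have a contact for $\Phi$. With $s=(\rho^{\theta-1}n)^{1/\theta}$, admissibility gives
\[
g'(n)=\frac{s\omega'(s)}{\theta n},\qquad1+\frac{ng''(n)}{g'(n)}=\frac1\theta\Big(1+\frac{s\omega''(s)}{\omega'(s)}\Big)\le\frac\gamma\theta .
\]

Fix $\epsilon=(2dKC_2)^{-1}$ and choose $i$ with $|h_i|\ge|h|/d$. Let $|h'-h|\le\epsilon\rho$. By \eqref{minimizer}, $|h'_i|\ge|h|/(2d)$ and $n:=n_\rho(h')\approx|h|$. Hence $s\approx|h|$ and $g'(n)\approx\omega'(|h|)$. Let $e$ be a unit vector with $|e-e_i|\le\eta$. Its coordinates $e^k$ differ from those of $e_i$ by at most $K\eta$. Therefore
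\[
|\partial_en_\rho(h')|\ge1-C\eta,\qquad
\partial_e^2n_\rho(h')=\sum_k\frac{(e^k)^2\eta^2\rho^2}{((h_k')^2+\eta^2\rho^2)^{3/2}}\le\frac{C\eta}{n}.
\]
In the sum we used $|h_i'|\ge c\rho$ for $k=i$, and $|e^k|\le K\eta$ for $k\ne i$. For a sufficiently small fixed $\eta$, we conclude that
\[
\partial_e^2\Phi(h')\le\frac{g'(n)}n\Big(-\frac14\Big(1-\frac\gamma\theta\Big)+C\eta\Big)\le-c\,\frac{\omega'(|h|)}{|h|}.
\]
By \eqref{Jbound}, $J(te)\le-ct^2\omega'(|h|)/|h|$ for these $e$ and $0<t\le\epsilon\rho$. Now \eqref{LJ} and \eqref{caps} give
\[
\mL v(x)-\mL w(y)\le-c\,\frac{\omega'(|h|)}{|h|}\,\Sigma_{\epsilon\rho}(\{|e-e_i|\le\eta\})\le-c\,\omega'(|h|)|h|^{1-\alpha}.
\]
On the other hand, $|Dv(x)|\le C\omega'(|h|)$. Since $(1-\delta_*)(q-1)=\alpha+\beta-1$, condition \eqref{small} yields
\[
M(1+|Dv(x)|)^q|h|^\beta\le C\omega'(|h|)^q|h|^\beta\le C\epsilon_0^{q-1}\omega'(|h|)|h|^{1-\alpha}.
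\]
To finish, take $\epsilon_0$ small and note that $\omega'(s)s^{1-\alpha}$ is decreasing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barrierlip}]
Let $E$ be the set of unit vectors $e$ with $\inf_{0<\eta\le1}\eta^{-d}\nu(B(e,\eta))>0$. Differentiating Lebesgue measure with respect to $\nu$ shows that $E$ has full $\nu$-measure. So there is a basis of unit vectors $e_i\in E\cup\ran A$. In this basis put $N(h)=\sum_i|h_i|$, so that $|h|\le N(h)\le K|h|$ for some $K$. Define
\[
\Phi(h)=a\,\phi(N(h)/\ell),\qquad\phi(s)=2s-ks^{1+\theta},\qquad\theta=\frac{\alpha-1}{d+1},
\]
with $k>0$ so small that $1\le\phi'\le2$ on $[0,2K]$. This function has the stated upper and lower bounds.

At a contact, let $\varrho=|h|/\ell<1$ and choose $i$ with $|h_i|\ge|h|/d$. For $0<s\le|h|/(2d)$, the two values $N(h\pm se_i)$ are $N(h)+s$ and $N(h)-s$. Since $\Phi$ is $(2Ka/\ell)$-Lipschitz, \eqref{Jbound} gives, for unit vectors $e$,
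\[
J(se)\le\frac{as}\ell\Big(-c\varrho^\theta\frac s{|h|}+4K|e-e_i|\Big).
\]
If $e_i\in\ran A$, then $A\ge c\,e_i\otimes e_i$, and \eqref{LJ} is at most $c\,\partial_{e_i}^2J(0)\le-ca\ell^{-2}\varrho^{\theta-1}\le-ca\ell^{-\alpha}$.

If $e_i\in E$, consider the jumps $se$ with $|h|/(4d)\le s\le|h|/(2d)$ and $|e-e_i|\le c_1\varrho^\theta$, where $c_1$ is small. They satisfy $J\le-ca\varrho^{1+\theta}$, and their $\mu$-measure is at least $c\varrho^{d\theta}|h|^{-\alpha}$. By the choice of $\theta$, \eqref{LJ} is again at most $-ca\ell^{-\alpha}$.

Finally, $M(1+|Dv(x)|)^q|h|^\beta\le C(a/\ell)^q\ell^\beta\le C\epsilon_0^{q-1}a\ell^{-\alpha}$, and we take $\epsilon_0$ small.
\end{proof}

\section{Optimality of the thresholds and of the blow-up rates}\label{sec:sharp}

\subsection{Nonexistence and finite-time blow-up}
The next theorem shows that $o(s^{\delta_*})$ cannot be replaced by $O(s^{\delta_*})$ in \UU, and that the condition $q\le\alpha+\beta$ for global existence cannot be relaxed. Its Hamiltonian satisfies \HH{} for every $r\ge q$.

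\begin{thm}\label{sharp}
Assume \Lone{} and \Lu, and let $\beta\in(0,1]$ and $q>\alpha+\beta$. Let
\[
H(x,p)=b(x_1)|p|^q,\qquad b(s)=\sgn(s)(|s|\wedge1)^\beta .
\]
There is $k_0>0$ such that, for every $T'\in(0,1]$, problem \eqref{vHJ} has no mild solution on $[0,T']$ in either of the following cases:

\smallskip\noindent\textup{(i)} $u_0(x)=k_0\sgn(x_1)(|x_1|\wedge1)^{\delta_*}$;

\smallskip\noindent\textup{(ii)} $u_0(x)=g(x_1)$, where $g\in C_b^\infty(\R)$ is nondecreasing and $g(T')-g(-T')\ge k_0$.
\end{thm}

\begin{proof}
Suppose that $u$ is a mild solution on $[0,T']$. By uniqueness it depends only on $t$ and $x_1$, so from now on $x$ and $y$ are real variables. Let $\ell(t)=0$ in case (i) and $\ell(t)=T'-t$ in case (ii). Put $X=x-\ell(t)$ and $Y=-y-\ell(t)$, and define
\[
n=\begin{cases}(1+X^{-1}+Y^{-1})^{-1}&\text{if }X,Y>0,\\0&\text{otherwise,}\end{cases}
\qquad\Psi(t,x,y)=k(t)n^{\delta_*},\qquad k(t)=k_0e^{-\Lambda t}.
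\]
We will prove that
\begin{equation}\label{lower}
u(t,x)-u(t,y)\ge\Psi(t,x,y)\qquad\text{for }x\ge y
\end{equation}
at $t=T'$. This gives $u(T',s)-u(T',-s)\ge k(T')(s/3)^{\delta_*}$ for $s\in(0,1]$, which contradicts $u(T')\in C^1_b$. In both cases \eqref{lower} holds at $t=0$.

\smallskip\noindent\textbf{Step 1: $\Psi$ is a subsolution.} Let $\widetilde\mL\Psi(x,y)$ be the value at $z=0$ of $\mL$ applied to $z\mapsto\Psi(x+z_1,y+z_1)$. We claim that, away from the boundary of the quadrant $\{X,Y>0\}$,
\begin{equation}\label{sub}
\partial_t\Psi-\widetilde\mL\Psi\le b(x)|\partial_x\Psi|^q-b(y)|\partial_y\Psi|^q .
\end{equation}
Outside the closed quadrant this holds because $\Psi\ge0$ vanishes locally. Inside it, $n\le\min\{1,X,Y\}$, $\partial_Xn=n^2/X^2$, $\partial_Yn=n^2/Y^2$, and $|D^2n|\le C/n$. We use Taylor's formula and \Lu{} for $|z|\le n/4$, and $\Psi\ge0$ and \eqref{tails} for $|z|>n/4$. This gives $\widetilde\mL\Psi\ge-Ckn^{\delta_*-\alpha}$. Since $|\ell'|\le1$, it follows that
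\[
\partial_t\Psi-\widetilde\mL\Psi\le kn^{\delta_*}(C_0n^{-\alpha}-\Lambda),
\]
with $C_0$ independent of $k_0$, $\Lambda$ and $T'$. Put $\Lambda=4^\alpha C_0$.

Both terms on the right of \eqref{sub} are nonnegative in the quadrant, so the claim holds where $n\ge\frac14$. If $n<\frac14$, then $\min\{X,Y\}\le3n$; say $X\le3n$. Then $\partial_x\Psi\ge\frac19\delta_*kn^{\delta_*-1}$ and $b(x)\ge n^\beta$. Since $\beta+(\delta_*-1)q=\delta_*-\alpha$, the right side of \eqref{sub} is at least $ck^qn^{\delta_*-\alpha}$. The claim follows once $c(k_0e^{-\Lambda})^{q-1}\ge C_0$.

\smallskip\noindent\textbf{Step 2: Comparison.} Suppose that \eqref{lower} fails at $T'$. Fix small $t_0,\eta>0$ and a large $K$. For all large $j$ and $R$, the function
\[
Z=u_j(t,x)-u_j(t,y)-\Psi+\eta t+K\chi_R(x)+K\chi_R(y)
\]
attains a negative minimum over $[t_0,T']\times\{x\ge y\}$, at a point with $t>t_0$ and $x>y$. This point is not on the boundary of the quadrant. Indeed, there $\Psi=0$, and moving to $(x+s,y-s)$ increases $\Psi$ by at least $k(s/3)^{\delta_*}$, while the other terms change by $O(s)$.

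So \eqref{sub} holds at the minimum. There we also have $\partial_tZ\le0$, $\widetilde\mL Z\ge0$, $\partial_x\Psi=Du_j(t,x)+o(1)$, and $\partial_y\Psi=-Du_j(t,y)+o(1)$. These gradients are bounded, so Lemma \ref{approx} gives $0\ge\partial_tZ-\widetilde\mL Z\ge\eta+o(1)$ as $j,R\to\infty$. This is a contradiction.
\end{proof}

\subsection{The blow-up rates}
The exponents in the uniform estimates of Theorem \ref{main} are attained by Hamiltonians that do not depend on $x$. These satisfy \HH{} for every $q\in(1,r]$, so their solutions are global.

\begin{thm}\label{rates}
Let $\mL=-(-\Delta)^{\alpha/2}$, $r>1$, $\delta\in[0,1)$, and $\alpha+\beta\notin\N$. There is $c>0$ with the following property. For every small $t_0>0$ there are a smooth $u_0$ with $\|u_0\|_{(\delta)}\le3$ and a continuous $\zeta$ with $0\le\zeta\le1$, such that the solution with $H=-\zeta(t)|p|^r$ satisfies
\[
\|Du(t_0)\|_\infty\ge ct_0^{-\frac{1-\delta}\alpha}\qquad\text{and}\qquad\sup_{t\in[t_0,2t_0]}[u(t)]_{\alpha+\beta}\ge ct_0^{-\Theta}.
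\]
\end{thm}

\begin{proof}
Let $\ell=t_0^{1/\alpha}$, $G=\ell^{\delta-1}$, $u_0=\ell^\delta\sin(x_1/\ell)$, and $\zeta=0$ on $[0,t_0]$. Then $u(t_0)=e^{-1}u_0$. This proves the first bound, and also the second if $\delta\ge\delta_0$.

Let $\delta<\delta_0$ and $\tau=K\ell^\delta G^{-r}$, with $K$ a large constant. Since $\delta+(1-\delta)r>\alpha$, we have $2\tau\le t_0$ for small $t_0$. Let $\zeta=1$ from time $t_0+\tau$ on. The solution is classical by Remark \ref{classical}, and it is a $2\pi\ell$-periodic function of $x_1$. Comparison with constants and with translates gives $|u|\le\ell^\delta$ and $|Du|\le G$.

Write $\langle\cdot\rangle$ for the mean over a period. Then $\frac d{dt}\langle u\rangle=-\zeta\langle|Du|^r\rangle$. So at some $t_1\in[t_0+\tau,t_0+2\tau]$ we have $\langle|Du|^r\rangle\le2\ell^\delta/\tau=2G^r/K$. For large $K$ this gives
\[
\max u(t_1)-\min u(t_1)\le2\pi\ell(2/K)^{1/r}G\le e^{-1}\ell^\delta,
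\]
whereas the oscillation of $u(t_0)$ is $2e^{-1}\ell^\delta$. At spatial extrema $\partial_tu=\mL u$, so the oscillation changes at a rate of at most $2\|\mL u(t)\|_\infty$. Hence $\|\mL u(t)\|_\infty\ge cG^r$ for some $t\in[t_0,t_1]$. Now use the interpolation inequality
\[
\|\mL\varphi\|_\infty\le C\big(\rho^{1-\alpha}\|D\varphi\|_\infty+\rho^\beta[\varphi]_{\alpha+\beta}\big),\qquad\rho>0,
\]
with $\rho$ a large multiple of $G^{-1/(1-\delta_0)}$. We obtain $[u(t)]_{\alpha+\beta}\ge cG^{r+\beta/(1-\delta_0)}=ct_0^{-\Theta}$.
\end{proof}

\section{Blow-up under the heat kernel bound alone}\label{sec:counter}

We now show that \Lc{} cannot be removed from Theorem \ref{main} for any $\alpha<2$.

\begin{thm}\label{counter}
Let $d=2$, $\alpha\in(1,2)$ and $\beta\in(0,1]$. There are a symmetric L\'evy operator satisfying \Lone, a time $T<\infty$, a Hamiltonian satisfying \HH{} with $q=r<\alpha+\beta$, and $u_0\in C_b^\infty(\R^2)$, such that \eqref{vHJ} has no mild solution on $[0,T]$.
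\end{thm}

Fix $m>1$ with $m\alpha<2$ and $1-1/m<\beta$. Our operator has jumps along a curve:
\[
\mL\varphi(x)=\int_0^\infty\big[\varphi(x+(z,z^m))+\varphi(x-(z,z^m))-2\varphi(x)\big]\frac{dz}{z^{1+m\alpha}} .
\]
With $S_\ell x=(\ell^{1/m}x_1,\ell x_2)$, it has the scaling property
\begin{equation}\label{scaling}
\mL(\varphi\circ S_\ell)=\ell^\alpha(\mL\varphi)\circ S_\ell .
\end{equation}

We check \Lone{} by separating small and large jumps, as in \cite{SSW}. The symbol $\psi$ of $-\mL$ is continuous and positive away from $0$, so \eqref{scaling} gives $\psi(\xi)\ge c(|\xi_1|^{m\alpha}+|\xi_2|^\alpha)$. The part $\psi_0$ that comes from $z\le1$ is smooth, has derivatives of polynomial growth, and differs from $\psi$ by a bounded function. So $e^{-\psi_0}$ is a Schwartz function, and $p_1$ is the convolution of a Schwartz function with a probability measure. By scaling, $p_t\in C_b^\infty$ and $\|Dp_t\|_{L^1}\le C(t^{-1/(m\alpha)}+t^{-1/\alpha})$. This proves \Lone.

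The idea of the construction is that a front bent along the jump curve is hardly smoothed on the line $x_1=0$. We bend a flat front, steepen it slightly, and then spread its profile on that line over the whole plane. Bending and spreading can be done quickly, because they only require $H$ to vary on the long scale $\ell^{1/m}$. The next lemma describes one such cycle at unit scale. Fix a smooth nondecreasing $F$ with $F(s)=\pm1$ for $\pm s\ge1$.

\begin{lem}\label{cycle}
There are $k,k_1,C\ge1$ such that the following holds for all small $\eta>0$, with $\tau=\eta^{k_1}$ and $\sigma=\eta^3\tau$. There are $\bar\tau\in[\tau,4\tau]$ and a continuous $H_\eta$ on $[0,\bar\tau]\times\R^2\times\R^2$ with these properties.

\smallskip\noindent\textup{(i)} $H_\eta$ vanishes if $t\in\{0,\bar\tau\}$ or $p_2\le\eta^k$. It is $\eta^{-k}$-Lipschitz in $p$, and
\[
|H_\eta(t,x,p)-H_\eta(t,y,p)|\le\eta^{-k}|x_1-y_1|^\beta|p_2|+C\eta^3|x_2-y_2|^\beta(p_2-\eta)_+ .
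\]

\noindent\textup{(ii)} Every mild solution on $[0,\bar\tau]$ with Hamiltonian $H_\eta$ and $|u|\le1$ satisfies
\[
\sup_x|u(\bar\tau,x)-F(e^\sigma x_2)|\le\sup_x|u(0,x)-F(x_2)|+C\eta\sigma .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $\epsilon>0$ with
\[
(3k+1)\epsilon\le\min\{\beta-1+1/m,\ \beta(1-1/m)\},
\]
and put $r=\alpha+\beta-\epsilon\in(1,3)$. Starting from a small $\ell_0>0$, define $\eta_n=\ell_n^\epsilon$ and
\[
\ell_{n+1}=e^{-\sigma_n}\ell_n,\qquad t_0=0,\qquad t_{n+1}=t_n+\ell_n^\alpha\bar\tau_n,
\]
where $\sigma_n$ and $\bar\tau_n$ are given by Lemma \ref{cycle} with $\eta=\eta_n$. Since $\sigma_n$ is a fixed power of $\ell_n$, we have $\ell_n\to0$. For each $s>0$ we have $\sigma_n\ell_n^s\le C_s(\ell_n^s-\ell_{n+1}^s)$, and hence
\begin{equation}\label{sums}
\sum_n\sigma_n\ell_n^s\le C_s\ell_0^s .
\end{equation}
In particular, $T:=\lim t_n\le4\sum_n\sigma_n\ell_n^{\alpha-3\epsilon}<\infty$. Put $H(T,\cdot,\cdot)=0$ and
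\[
H(t,x,p)=\ell_n^{-\alpha}H_{\eta_n}\big(\ell_n^{-\alpha}(t-t_n),S_{\ell_n}^{-1}x,S_{\ell_n}p\big),\qquad t\in[t_n,t_{n+1}].
\]

We verify \HH, dropping the index $n$. The Hamiltonian vanishes unless $|p|\ge\eta^k/\ell$, and this threshold tends to infinity with $n$. So $H$ is continuous, also at $t=T$, and $H(t,x,0)=0$. Where $|p|\ge\eta^k/\ell$, we have $1\le\eta^{-2k}(\ell|p|)^{r-1}$. Hence the local Lipschitz constant of $H$ in $p$ is at most
\[
\ell^{1/m-\alpha}\eta^{-k}\le\eta^{-3k}\ell^{r-1-\alpha+1/m}|p|^{r-1}\le|p|^{r-1},
\]
and its $\beta$-H\"older constant in $x_1$ is at most
\[
\ell^{-\alpha-\beta/m}\eta^{-k}\ell|p|\le\eta^{-3k}\ell^{r-\alpha-\beta/m}|p|^r\le|p|^r .
\]
Since $(s-\eta)_+\le\eta^{-2}|s|^r$, its $\beta$-H\"older constant in $x_2$ is at most $C\eta\ell^{r-\alpha-\beta}|p|^r=C|p|^r$. Thus \HH{} holds with $q=r$.

Let $u_0=F(x_2/\ell_0)$, and suppose that $u$ is a mild solution on $[0,T]$. Then $|u|\le1$ by Lemma \ref{comparison}. By \eqref{scaling}, the function $u(t_n+\ell_n^\alpha t,S_{\ell_n}x)$ is a mild solution with Hamiltonian $H_{\eta_n}$. Lemma \ref{cycle}(ii) and \eqref{sums} give
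\[
\sup_x|u(t_n,x)-F(x_2/\ell_n)|\le C\sum_i\sigma_i\ell_i^\epsilon\le\tfrac12
\]
for all $n$, if $\ell_0$ is small. Hence $\|Du(t_n)\|_\infty\ge1/(2\ell_n)\to\infty$, which contradicts $u\in C((0,T];C^1_b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cycle}]
The cycle has one phase of length $\tau=\eta^{k_1}$ and three phases of length $\theta=\eta^{k_2}$. We choose $k_1$ first and $k_2\ge k_1$ afterwards. Call a quantity \emph{moderate} if, for small $\eta$, it is bounded by a power $\eta^{-j}$ with $j$ independent of $\eta$, $k_1$ and $k_2$. We use repeatedly that $\|\mL\varphi\|_{C_b^i}\le C\|\varphi\|_{C_b^{i+2}}$.

\smallskip\noindent\textbf{The bent front.} Let $\Lambda=\eta^{-4/(2-\alpha)}$. Choose a smooth, odd, $6\Lambda$-periodic function $\phi$ such that
\[
0\le\phi(z)\le z^m\ \text{ on }[0,2\Lambda],\qquad\phi(z)=z^m\ \text{ on }[\Lambda^{-1},\Lambda],\qquad\phi=0\ \text{ on }[0,(2\Lambda)^{-1}]\cup[2\Lambda,3\Lambda],
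\]
and such that $\|\phi\|_{C^4_b}$ is moderate. Then $|\phi|\le4\Lambda^m$. Put $G_0(x)=F(x_2-\phi(x_1))$. Since
\[
G_0(\pm z,x_2\pm z^m)=F\big(x_2\pm(z^m-\phi(z))\big),
\]
jumps with $z\in[\Lambda^{-1},\Lambda]$ do not contribute to $\mL G_0(0,x_2)$. Therefore
\[
|\mL G_0(0,x_2)|\le C\int_0^{1/\Lambda}z^{2m-1-m\alpha}\,dz+C\Lambda^{-m\alpha}\le C\eta^4 .
\]
If $|x_2|\ge6\Lambda^m$, then no jump with $z\le\Lambda$ contributes to $\mL G_0(x)$, and the same bound holds. As $\|D\mL G_0\|_\infty$ is moderate, there is $w\in(0,1)$, with $1/w$ moderate, such that
\begin{equation}\label{good}
|\mL G_0|\le C\eta^4\qquad\text{on }\ \mathcal G:=\{\dist(x_1,6\Lambda\Z)\le w\}\cup\{|x_2|\ge6\Lambda^m\}.
\end{equation}
Let $\Gamma(x_1)=K\big(1-\cos\frac{\pi x_1}{3\Lambda}\big)$, with a moderate $K$ such that $\Gamma\ge11\Lambda^m$ where $\dist(x_1,6\Lambda\Z)\ge w$. Put $F_1(s)=F(e^\sigma s)$.

Fix a smooth nondecreasing $\zeta$ on $[0,1]$ with $\zeta(0)=0$, $\zeta(1)=1$ and $\zeta'(0)=\zeta'(1)=0$. In each phase, $t$ is measured from the start of that phase. Let $E=\sup_x|u(0,x)-F(x_2)|$, and write $f\preceq g$ if $f\le g+E+C\eta^4\tau$ on $\R^2$. Note that $\eta^4\tau=\eta\sigma$. The residual $\mE[v]$ is defined in the appendix.

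\smallskip\noindent\textbf{Phase 1: Bending.} For a function $g(x_1)$, the \emph{shear by $g$} is the Hamiltonian
\[
H_\eta=\theta^{-1}\zeta'(t/\theta)\,g(x_1)(p_2-\theta)_+,\qquad0\le t\le\theta .
\]
Let $g$ and $g_0$ have moderate $C^2_b$ norms, let $\widetilde F\in\{F,F_1\}$, and put
\[
v=\widetilde F\big(x_2+g_0(x_1)+\zeta(t/\theta)g(x_1)\big).
\]
Since $\partial_2v\ge0$, we have $|\mE[v]|\le|\mL v|+\|\zeta'\|_\infty\|g\|_\infty$, which is moderate. We take $k_2$ so large that $\theta$ times this bound is at most $\eta^4\tau$. By Lemma \ref{comparison}, each of the relations $v\preceq u$ and $u\preceq v$ then passes from $t=0$ to $t=\theta$.

Phase 1 is the shear by $-\phi$. At its end, $G_0\preceq u\preceq G_0$.

\smallskip\noindent\textbf{Phase 2: Steepening.} With $b(s)=\max\{-1,\min\{s,1\}\}$, let
\[
H_\eta=\eta^3\zeta'(t/\tau)\,b(x_2-\phi(x_1))\,(p_2-\eta)_+,\qquad0\le t\le\tau .
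\]
Put $G_t(x)=F\big(e^{\sigma\zeta(t/\tau)}(x_2-\phi(x_1))\big)$. As $F'$ vanishes outside $[-1,1]$, we have $\partial_tG_t=\eta^3\zeta'(t/\tau)\,b(x_2-\phi)\,\partial_2G_t$. Hence $|\partial_tG_t-H_\eta(DG_t)|\le C\eta^4$. For $v=G_t+t\mL G_0$ we find
\[
\mE[v]=\big(\partial_tG_t-H_\eta(DG_t)\big)+\mL(G_0-G_t)-t\mL^2G_0+\big(H_\eta(DG_t)-H_\eta(Dv)\big).
\]
The last three terms are bounded by $\tau$ times a moderate quantity. We fix $k_1$ so that $|\mE[v]|\le C\eta^4$. By Lemma \ref{comparison}, $v\preceq u\preceq v$ at the end of the phase. This implies
\begin{equation}\label{wedge}
F_1(x_2-\phi-\Gamma)\preceq u\preceq F_1(x_2-\phi+\Gamma).
\end{equation}
Indeed, on $\mathcal G$ we use \eqref{good} and $\Gamma\ge0$. Outside $\mathcal G$, the outer functions in \eqref{wedge} equal $-1$ and $1$, and we use $|u|\le1$.

\smallskip\noindent\textbf{Phase 3: A second shear.} We shear by $\phi-\Gamma$. This turns \eqref{wedge} into
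\[
F_1(x_2-2\Gamma(x_1))\preceq u\preceq F_1(x_2).
\]

\noindent\textbf{Phase 4: Spreading.} With $L=2\|\Gamma'\|_\infty$, let
\[
H_\eta=3\Lambda\theta^{-1}\zeta'(t/\theta)\min\{|p_1|,L(p_2-\theta)_+\},\qquad0\le t\le\theta .
\]
This Hamiltonian vanishes on the gradient of $F_1(x_2)$, so that function has a bounded residual. For $|a|\le3\Lambda$, let
\[
v_a=F_1\big(x_2-2\Gamma(x_1-a\zeta(t/\theta))\big).
\]
Then $|\partial_1v_a|\le L\partial_2v_a$, and therefore
\[
H_\eta(Dv_a)\ge3\Lambda\theta^{-1}\zeta'(t/\theta)\big(|\partial_1v_a|-L\theta\big)\ge\partial_tv_a-3\Lambda L\|\zeta'\|_\infty .
\]
So $\mE[v_a]$ has a moderate upper bound, uniformly in $a$. For large $k_2$, Lemma \ref{comparison} shows that at the end of the phase
\[
F_1(x_2-2\Gamma(x_1-a))\preceq u\preceq F_1(x_2)\qquad\text{for all }|a|\le3\Lambda .
\]
At a given point $x$, choose $a\in x_1+6\Lambda\Z$, so that $\Gamma(x_1-a)=0$. This proves (ii), with $\bar\tau=\tau+3\theta$. For large $k$, property (i) is read off from the formulas for $H_\eta$, since only Phase 2 depends on $x_2$.
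\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Hamiltonians of arbitrary growth}
The proof of Proposition \ref{holder} uses the Lipschitz bound in $p$ only on bounded sets, and under \Ls{} it gives a gradient bound directly. So in that case, existence, uniqueness and the gradient estimate in Theorem \ref{main} remain true if $H$ is merely locally Lipschitz in $p$, uniformly in $(t,x)$, and satisfies the other conditions in \HH. To pass to the limit in the existence proof, one uses the $C^{1+\theta}$ bound from the proof of Lemma \ref{approx}.

\subsection{The meaning of $\delta_0$}
For $q=r$ we have $\delta_*\to\delta_0$ as $\beta\to0$. By Theorem \ref{sharp}, the threshold $\delta_0$ in \cite[Theorem 3.8]{JLR}, which assumes no H\"older regularity in $x$, therefore cannot be lowered when $r>\alpha$. The gain in Theorem \ref{main} comes from the regularity in $x$ that Schauder estimates require in any case.

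\subsection{What is left open}
For $\alpha<2$ and $q=r$, we do not know the exact threshold for global existence in the class of all operators satisfying \Lone. It is at least $\alpha$, by \cite[Theorem 3.8]{JLR} and \eqref{supbound}, and Theorem \ref{counter} shows that in the plane it is strictly less than $\alpha+\beta$. Nor do we know whether $\varepsilon$ can be removed from Theorem \ref{main}(ii) when $\delta<\delta_0$ and \Ls{} fails.

\appendix
\section{Auxiliary results}\label{app}

We first recall Theorems 2.3, 2.4 and 3.4 of \cite{JLR} in the form we need.

\begin{lem}\label{known}
Assume \Lone{} and let $t\in(0,T]$.

\smallskip\noindent\textup{(i)} For bounded $\varphi$, $\gamma\in[0,1]$ and $s\ge1$, we have $[P_t\varphi]_s\le Ct^{-(s-\gamma)/\alpha}[\varphi]_\gamma$.

\smallskip\noindent\textup{(ii)} If $\beta\in(0,1]$ and $\alpha+\beta\notin\N$, then $\big[\int_0^tP_{t-s}f(s)\,ds\big]_{\alpha+\beta}\le C\sup_s\|f(s)\|_{(\beta)}$.

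\smallskip\noindent\textup{(iii)} Let $H$ be continuous and locally Lipschitz in $p$, uniformly in $(t,x)$, with $H(\cdot,\cdot,0)$ bounded. For bounded Lipschitz $u_0$, problem \eqref{vHJ} has a mild solution for a time that depends on $u_0$ only through an upper bound for $\|u_0\|_{(1)}$.
\end{lem}

We call $v$ \emph{regular} if $v$, $\partial_tv$, $Dv$ and $D^2v$ are bounded and continuous, and we put
\[
\mE[v]=\partial_tv-\mL v-H(t,x,Dv).
\]
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$, and let $\chi_R=\chi(\cdot/R)$. By dominated convergence, $\|D\chi_R\|_\infty+\|\mL\chi_R\|_\infty\to0$ as $R\to\infty$. The same is true for such a function of $x_1$ alone. In the next two lemmas we assume \Lone{} and \HH.

\begin{lem}\label{approx}
Let $u$ be a mild solution on $[0,T']$, let $t_0>0$, and let $u_j$ be the mollification of $u$ in $x$ at scale $1/j$. On $[t_0,T']\times\R^d$, the functions $u_j$ are regular and have uniformly bounded gradients. Moreover, $u_j\to u$ and $\mE[u_j]\to0$ uniformly on this set.
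\end{lem}

\begin{proof}
The function $f=H(\cdot,\cdot,Du)$ is bounded and continuous for $t\ge t_0/2$. By \eqref{duhamel} and Lemma \ref{known}(i), $[u(t)]_{1+\theta}$ is bounded on $[t_0,T']$ for $0<\theta<\alpha-1$. So $u$, $Du$ and $f$ are uniformly continuous in $x$, uniformly for these $t$. Mollifying \eqref{duhamel} shows that $u_j$ is regular and $\partial_tu_j=\mL u_j+f_j$. Both $f_j$ and $H(\cdot,\cdot,Du_j)$ converge uniformly to $f$.
\end{proof}

\begin{lem}\label{comparison}
Let $u$ be a mild solution on $[0,T']$, let $0\le t_0<t_1\le T'$, and let $b\ge0$. If $v$ is regular on $[t_0,t_1]\times\R^d$ and $\pm\mE[v]\le b$ for one choice of sign, then, with the same sign,
\[
\sup_x\pm(v-u)(t_1,x)\le\sup_x\pm(v-u)(t_0,x)+b(t_1-t_0).
\]
If $v$ is a second mild solution, with any initial data, both inequalities hold with $b=0$. In particular,
\begin{equation}\label{supbound}
\|u(t)\|_\infty\le\|u_0\|_\infty+Mt .
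\end{equation}
\end{lem}

\begin{proof}
By continuity in time and Lemma \ref{approx}, it suffices to prove the bound for $v-w$, where $v,w$ are regular and $\mE[v]-\mE[w]\le b$. Suppose it fails. Then for small $\eta>0$, large $K$ and all large $R$, the function $Z=v-w-(b+\eta)(t-t_0)-K\chi_R$ attains its maximum at a time $t>t_0$. There $\partial_tZ\ge0$, $DZ=0$ and $\mL Z\le0$. Hence $\mE[v]-\mE[w]\ge b+\eta+o(1)$ as $R\to\infty$, a contradiction. For \eqref{supbound}, take $v=0$.
\end{proof}

Finally, summing \Lu{} over dyadic annuli and using $\alpha>1$ gives
\begin{equation}\label{tails}
\mu(\{|z|>\rho\})\le C\rho^{-\alpha},\qquad\int_{\rho<|z|<1}|z|\,d\mu(z)\le C\rho^{1-\alpha},\qquad\rho\in(0,1].
\end{equation}

\begin{proof}[Proof of Lemma \ref{conditions}]
(i) The function $\xi\mapsto\int|e\cdot\xi|\,d\nu(e)$ is continuous and positive on the unit sphere of $\ker A$. So for small $\kappa$, $\nu(\{|e\cdot\xi|\ge\kappa\})$ is bounded below on that sphere. Integrating in the radial variable gives \Lc.

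(ii) Let $\psi$ be the symbol of $-\mL$. By \Lone, $|\xi|e^{-t\operatorname{Re}\psi(\xi)}\le c_0t^{-1/\alpha}$. Taking $t=(2c_0/|\xi|)^\alpha$ gives $\operatorname{Re}\psi(\xi)\ge c|\xi|^\alpha$ for large $|\xi|$. Now let $\xi\in\ker A$ be a unit vector, and let $I$ be the integral in \Lc. For small $\theta>0$, \Lu{} and \eqref{tails} yield
\[
c(\theta\rho)^{-\alpha}\le\int\Big(1-\cos\frac{z\cdot\xi}{\theta\rho}\Big)d\mu(z)\le C\rho^{-\alpha}+(\theta\rho)^{-2}\big(C\kappa^2\rho^{2-\alpha}+I\big).
\]
Thus $I\ge(c\theta^{2-\alpha}-C\theta^2-C\kappa^2)\rho^{2-\alpha}$. We choose first $\theta$ and then $\kappa$ small.

(iii) For $\alpha=2$, condition \Lu{} always holds, so (ii) gives \Lc. The integral in \Lc{} tends to zero as $\rho\to0$. Hence $\ker A=\{0\}$, and \Ls{} holds with $\nu=0$.
\end{proof}

\end{document}
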